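\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bdry}{\partial}
\newcommand{\nbhd}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\SxS}{S^1\times S^2}

\title{The Lens Space Cabling Conjecture and Non-separating Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a hyperbolic knot in a lens space with a surgery to $\SxS\,\#\,Y$, where $Y\neq S^3$, is dual to a curve on the fiber of a genus one fibered knot. Thus Baker's Lens Space Cabling Conjecture, which is false in general, holds whenever the surgered manifold contains a non-separating sphere. It follows that the analogue of the Berge Conjecture is true in all of these manifolds, and that every non-fibered genus zero knot in a lens space with irreducible exterior is simple.
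\end{abstract}

\maketitle

\section{The main results and their context}

The manifold $L(r,1)\#L(s,1)$ has an open book with a once-punctured torus page, obtained by plumbing two annuli whose monodromies are $r$ and $s$ Dehn twists. Let $K_{r,s}^{p,q}$ be the curve of slope $(p,q)$ on this page. Baker shows that surgery on it along the page framing gives a lens space, and that for $(r,s)\neq(0,0)$ infinitely many of these knots are hyperbolic \cite[Theorem 2]{baker}. When $r=0$ the ambient manifold is $\SxS\,\#\,L(s,1)$. We prove that in this setting there are no other hyperbolic examples.

Throughout, a \emph{lens space} has finite, non-trivial fundamental group.

\begin{theorem}\label{thm:main}
Let $K$ be a hyperbolic knot in a lens space. Suppose a surgery on $K$ yields a non-prime manifold $M$ that contains a non-separating sphere. Then $M=\SxS\,\#\,L(s,1)$ with $|s|\geq2$, the surgery dual of $K$ is one of the knots $K_{0,s}^{p,q}$, and the meridian of $K$ is its page framing.
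\end{theorem}

\subsection{The Lens Space Cabling Conjecture}
Baker conjectured that every hyperbolic knot in a lens space with a non-prime surgery is dual to some $K_{r,s}^{p,q}$ \cite[Conjecture 9]{baker}. His conjecture also lists the non-hyperbolic knots with such surgeries, and he proved that part \cite[Theorem 13]{baker}. Gainullin later found a hyperbolic counterexample, whose surgery is a rational homology sphere \cite{gainullin}. By contrast, Theorem~\ref{thm:main} gives the following.

\begin{cor}
The Lens Space Cabling Conjecture holds for every surgery that contains a non-separating sphere.
\end{cor}

For knots in $S^3$, Gabai shows that only the unknot has a surgery containing such a sphere \cite{gabai}.

\subsection{The Berge Conjecture and knots of genus zero}
The Berge Conjecture predicts that a knot in $S^3$ with an integral lens space surgery is doubly primitive \cite{berge}. There is a parallel conjecture for $\SxS$ \cite{bbl}. Li--Moriah--Pinsky prove the corresponding statement for knots of tunnel number one in $S^3$ and in $\SxS\,\#\,L(p,q)$ \cite{lmp}. In the non-prime case we remove the hypothesis on tunnel number.

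\begin{theorem}\label{thm:berge}
Let $Y\neq S^3$ be a closed orientable $3$--manifold. If a knot in $\SxS\,\#\,Y$ with irreducible exterior has a lens space surgery, then it is doubly primitive and its surgery dual is a simple knot.
\end{theorem}

Here a knot in a lens space is \emph{simple} if it is the union of two arcs, one in each meridian disk of the standard genus one Heegaard diagram. Baker--Grigsby--Hedden conjecture that every \emph{Floer simple} knot $K\subset L$, meaning one with $\operatorname{rk}\HFK(K)=|H_1(L)|$, is simple \cite{bgh}. A knot has \emph{genus zero} if it has a planar rational Seifert surface. Such knots are Floer simple when their exteriors are irreducible.

\begin{cor}\label{cor:genuszero}
A non-fibered genus zero knot in a lens space with irreducible exterior is simple.
\end{cor}

\begin{remark}\
\begin{enumerate}
\item The closest earlier work is that of Greene--Liang--Luecke \cite{gll}. They classify the \emph{simple} knots of genus zero and deduce which homology classes contain a knot of genus zero. They leave open whether every such knot is simple. The lens spaces that can occur in Theorem~\ref{thm:main} are also determined by Huber's work on ribbon cobordisms \cite{huber}. We use both papers. Our contribution is to determine the knot up to isotopy.
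\item Our argument needs $Y\neq S^3$. It does not settle the Berge Conjecture in $S^3$ or in $\SxS$, nor the Cabling Conjecture in $S^3$.
\end{enumerate}
\end{remark}

The proof of Theorem~\ref{thm:main} has three steps. First, Reidemeister torsion and the sutured Floer polytope show that the complement of a planar rational Seifert surface for $K$ is a product away from a single solid torus. Next, immersed curves show that the core $J$ of this solid torus is a torus knot. Finally, the essential annulus in the exterior of $J$ meets the planar surface in a very restricted pattern, from which we read off the open book.

The following is what remains of Baker's conjecture for surgeries with infinite first homology.

\begin{prob}
Can a hyperbolic knot in a lens space have a non-prime surgery with $b_1=1$ in which every sphere separates?
\end{prob}

\section{The basics}

We write $V(\alpha)$ for the Dehn filling of $V$ along the slope $\alpha$, and $\Delta$ for the distance between slopes. Floer homology has coefficients in $\Z/2$. We start from the following result, whose first part builds on \cite{rr} and whose second rests on the Cyclic Surgery Theorem.

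\begin{theorem}[{Greene--Liang--Luecke \cite[Theorems 1.1 and 1.9]{gll}}]\label{thm:gll}
Let $K$ be a knot in a lens space $L$ with meridian $\mu$ and irreducible exterior $X$. Suppose $X(\lambda)=\SxS\,\#\,Y$.
\begin{enumerate}
\item $K$ is Floer simple and has a planar rational Seifert surface of slope $\lambda$. If this surface has $v$ boundary components, then $|H_1(L)|=v^2\,|H_1(Y)|\,\Delta(\lambda,\mu)$.
\item If $v>1$ and $\Delta(\lambda,\mu)>1$, then $Y=S^3$ and $K$ lies on a Heegaard torus, winding $v$ times in each Heegaard solid torus.
\end{enumerate}
\end{theorem}

A rational Seifert surface is connected and has coherently oriented boundary, so $v$ is the order of $\lambda$ in $H_1(X)$.

\subsection{Torsion}
We use Turaev's torsion $\tau$ \cite{turaev1,turaev2}, writing homology multiplicatively in group rings. The symbol $\doteq$ means equality up to sign and multiplication by a group element. The following facts are standard.

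\begin{enumerate}[(T1)]
\item If $x,y$ are the classes of the Heegaard cores of a lens space $L$, then $\tau(L)\doteq(1-x)^{-1}(1-y)^{-1}$ at the non-trivial characters.
\item Let $V$ be the exterior of a knot of class $c$ in $L$, and let $z\in H_1(V)$ have finite order. Then $(1-z)\tau(V)$ lies in $\Z[H_1(V)]$, and its image in $\Z[H_1(L)]$ is $\doteq(1-z)(1-c)\tau(L)$.
\item Let $W$ be a cobordism from $V_0$ to $V_1$, a product along the boundary, built from one $1$--handle $t$ and one $2$--handle attached along a word $w$. Let $f$ be the Fox derivative $\bdry w/\bdry t$. If $V_0$ and $V_1$ are acyclic for a character of $H_1(W)$, then $\tau(V_1)\doteq f\bar f\,\tau(V_0)$ at that character.
\end{enumerate}

The last is the Fox--Milnor argument. Indeed, the twisted groups satisfy $H_1(W,V_0)=H_1(W)=H_1(W,V_1)=0$, so $f\neq0$. The pairs $(W,V_0)$ and $(W,V_1)$ then have torsions $f$ and $\bar f^{-1}$.

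\subsection{Sutured manifolds}
Let $E$ be a balanced sutured manifold. The support of $SFH(E)$ lies in an affine copy of $H_1(E)$. Its convex hull in $H_1(E;\R)$ is the polytope $P(E)$.

\begin{enumerate}[(S1)]
\item The Euler characteristic of $SFH(E)$ is the torsion $\tau(E,R_-)$. If $H_1(E,R_-)$ is finite, this torsion maps to $\pm$ the sum of the elements of that group. For a knot exterior $V$ with two sutures along the meridian $\mu$, the homology is $\HFK$ and the torsion is $(1-\mu)\tau(V)$ \cite{fjr}.
\item Decompose $E$ along a rational Seifert surface, a horizontal surface, or a product annulus whose ends are homologically non-trivial in $R_\pm$, to obtain $E'$. Then $SFH(E')$ is a summand of $SFH(E)$, compatibly with $H_1(E')\to H_1(E)$ and the relative $\Z/2$--gradings. For a taut rational Seifert surface it is the summand of $\HFK$ in an extreme Alexander grading \cite{juhasz1,juhasz2}.
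\item A taut $E$ may be cut along horizontal surfaces and then along incompressible product annuli into taut pieces that are horizontally prime and reduced. If such a piece $E_i$ is not a product and $H_2(E_i)=0$, then $\dim P(E_i)=b_1(E_i)$ \cite[Section 2 and Theorem 3]{juhasz2}.
\item If $V$ is an irreducible knot exterior with incompressible boundary, then the support of $\HFK$ has width $\|\alpha\|+|\alpha(\mu)|$ in the direction of $\alpha\in H^1(V)$. Here $\|\cdot\|$ is the Thurston norm \cite[Proposition 7.7]{fjr}.
\end{enumerate}

\subsection{Immersed curves}
We recall the invariant of Hanselman--Rasmussen--Watson \cite{hrw1,hrw2}. Let $V$ have torus boundary and a rational longitude $\lambda$ of order $d$. The cover of $\bdry V$ associated to the kernel of $H_1(\bdry V)\to H_1(V)$ is a cylinder, which we draw with $\lambda$ horizontal. The lifts of a basepoint are called \emph{pegs}, and they lie in horizontal \emph{rows} of $d$ pegs each. A \emph{level} is a horizontal circle midway between two rows.

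Take one cylinder for each element of $\spinc(V)$. Together their pegs form an affine copy of $H_1(V)$. The invariant $\gamma(V)$ is a collection of closed immersed curves with local systems in the complement of the pegs. No component is null-homotopic or merely circles one peg. It has these properties.

\begin{enumerate}[(C1)]
\item The lifts of a curve of slope $\alpha$ missing the basepoint, called \emph{$\alpha$--lines}, correspond to the $\spinc$ structures on $V(\alpha)$. The Floer homology of $\gamma(V)$ with such a line is the corresponding summand of $\HF(V(\alpha))$. The $\lambda$--lines are the levels. Placing a local system on a level computes $\HF$ with twisted coefficients, by the twisted pairing theorem of \cite{lot}.
\item Pairing instead with the arcs of slope $\alpha$ between consecutive pegs gives the summands of $\HFK$ of the core of the filling.
\item Conjugation of $\spinc$ structures acts on the union of the cylinders by half-turns that preserve $\gamma(V)$.
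\item If $b_1(V)=1$, the coefficient of $\tau(V)$ at a peg is the algebraic intersection number of $\gamma(V)$ with a ray running downward from that peg.
\end{enumerate}

We always pull $\gamma(V)$ tight. Each component is then either \emph{loose}, that is, homotopic to a multiple of a level, or a concatenation of straight \emph{segments} between pegs with turns around the pegs in between. In this position it meets all lines minimally. A component that is not parallel to a given line contributes to (C1) its number of crossings times the rank of its local system.

\section{The main arguments}

Let $K\subset L$ be as in Theorem~\ref{thm:main}, with exterior $X$ and meridian $\mu$. Write $M=X(\lambda)=\SxS\,\#\,Y$ and let $K^*\subset M$ be the dual knot. Then $Y\neq S^3$ is a rational homology sphere, and $\Delta(\lambda,\mu)=1$ by Boyer--Zhang \cite[Corollary 1.4]{bz}. Set $n=|H_1(Y)|$.

Let $F$ be the planar surface of Theorem~\ref{thm:gll} and let $v=|\bdry F|$. Since $X$ is hyperbolic, $v\geq3$. The surface $F$ is taut, because every connected non-separating surface in $X$ has at least $v$ boundary components. It caps off to a sphere $\widehat F\subset M$, which cuts $K^*$ into $v$ coherently oriented \emph{strands}. These run between the two boundary spheres of a twice-punctured copy of $Y$, so any two of them differ by an element of $H_1(Y)$.

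The group $G=H_1(L)$ is cyclic of order $nv^2$. Let $C\subset T\subset G$ be its subgroups of orders $v$ and $nv$. The class $\kappa=[K]$ generates $C$. The torsion subgroup of $H_1(X)$ maps isomorphically to $T$, and we identify the two.

\subsection{The strands of the dual knot}

\begin{lemma}\label{lem:strands}
Up to mirroring, $Y=L(n,1)$ and $L=L(nv^2,nvk+1)$, where $n\geq2$ and $\gcd(k,v)=1$. The strands fall into exactly two homology classes, of coprime sizes $v_1$ and $v_2$. If the strands of the first class are given weight $-v_2$ and those of the second weight $v_1$, then the partial sums of the weights along $K^*$ form a set of $v$ consecutive integers.
\end{lemma}

\begin{proof}
Attach to $Y\times I$ a $1$--handle $t$ with belt sphere $\widehat F$, and then a $2$--handle along $K^*$. This gives a ribbon rational homology cobordism $W$ from $Y$ to $L$, with $\pi_1(W)=G/C$. The residually finite group $\pi_1(Y)$ injects into $\pi_1(W)$ by the theorem of Gerstenhaber--Rothaus \cite{gr}; see \cite{dlvw}. Hence $Y$ is a lens space by geometrization.

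Huber proves that if one lens space admits a ribbon rational homology cobordism to a different one, then up to mirroring they are $L(n,1)$ and $L(nv^2,nvk+1)$ with $\gcd(k,v)=1$ \cite{huber}. This is the first assertion. In particular we may orient the Heegaard cores of $L$ so that their classes $x,y$ satisfy
\[ y=xz, \qquad \text{where $z$ generates $C$.}\]
Thus $x$ and $y$ agree in $H=G/C$. The two cores of $Y$ likewise have a common class $\eta$.

Write $K^*=ta_1ta_2\cdots ta_v$ with $a_i\in H_1(Y)$, and let $w_i=ta_1\cdots ta_i\in H$. The Fox derivative is $f=w_0+\dots+w_{v-1}$. Its terms are distinct, since they are distinct in $H/H_1(Y)\cong\Z/v$. If a character $\chi$ of $H$ is non-trivial on $H_1(Y)$, then (T1) and (T3) give
\[ |\chi((1-x)f)|=|\chi(1-\eta)|. \]
If $\chi$ is trivial on $H_1(Y)$, both sides vanish. By Parseval's identity, the squares of the coefficients of $(1-x)f$ sum to $2$. As $x$ generates $H$, the terms of $f$ must be $v$ consecutive powers of $x$.

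So $w_i=gx^{e_i}$ for some $g\in H$, where $(e_0,\dots,e_{v-1})$ is a permutation of $(0,\dots,v-1)$ and $e_v=e_0$. Since $x^{e_i-e_{i-1}}=ta_i$, the differences $e_i-e_{i-1}$ are all congruent modulo $v$ to a single unit $v_1$ with $0<v_1<v$. Each is therefore $v_1$ or $-v_2$, where $v_2=v-v_1$. They sum to zero, so $-v_2$ occurs $v_1$ times. The two values give different classes $a_i$ because $x^v\neq1$ in $H$.
\end{proof}

We keep the notation $x,y,z$, and set $h=x^v=y^v$. This element generates $T$.

\subsection{The complement of the planar surface}
Let $E$ be the taut sutured manifold obtained by cutting $X$ along $F$. It is the exterior of the strands in the twice-punctured $Y$. Thus $H_1(E,R_-)=H_1(Y)$ and $H_*(E,R_-;\Q)=0$.

\begin{lemma}\label{lem:guts}
The manifold $E$ is obtained from $F\times I$ by surgery on a single curve $\delta\times\{\frac12\}$, along a slope at distance $n$ from the surface framing. The curve $\delta$ separates the two classes of strands, and $v_1,v_2\geq2$.
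\end{lemma}

\begin{proof}
Since $K$ is Floer simple, all of $\HFK(K)$ has the same parity. By (S2) so does all of $SFH(E)$. Then by (S1) the support of $SFH(E)$ has exactly one element over each element of $H_1(Y)$, and $\tau(E,R_-)$ is their sum. (Compare \cite[Lemma 7.11]{rr}.)

We first show that $\dim P(E)\leq1$. Take two homologous strands, numbered $i$ and $j$, and fill in all the others. The result is the exterior $V$ of a null-homologous knot in $Y$, with two meridional sutures. So $H_1(V)=H_1(Y)\times\langle u\rangle$, where $u$ is the meridian. Filling in a strand attaches a product, so $\tau(E,R_-)$ maps to
\[ (1-u)\tau(V)\doteq\sum_{a\in H_1(Y)}a\,u^{A(a)} \]
for some function $A\colon H_1(Y)\to\Z$.

Let $\chi$ be a non-trivial character of $H_1(Y)$. Then $\chi(\tau(V))$ is a twisted Alexander polynomial in $u$. It vanishes at $u=1$: there the coefficient system is trivial on $\bdry V$, so $V$ is not acyclic. Hence $\sum\chi(a)u^{A(a)}$ has a double zero at $u=1$, and $\sum\chi(a)A(a)=0$. As this holds for every non-trivial $\chi$, the function $A$ is constant.

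So $P(E)$ lies in a level set of the functional that takes the values $1$ and $-1$ on the meridians of strands $i$ and $j$ and vanishes on the other meridians. There are only two classes of strands, so these functionals span a subspace of dimension $v-2$ in $H^1(E;\R)\cong\R^{v-1}$. Therefore $\dim P(E)\leq1$.

Now cut $E$ into pieces $E_i$ as in (S3). A horizontal surface cuts a rational homology product into rational homology products, by the exact sequence of a triple. The same is true of a product annulus, by Mayer--Vietoris. Hence each horizontal surface used is a $v$--holed sphere that carries $H_1(E;\Q)$, and each $R_-(E_i)$ is a connected subsurface of such a sphere with essential boundary. By planarity, $H_1(E_i;\Q)\to H_1(E;\Q)$ is injective.

If $E_i$ is not a product, (S2) and (S3) now give $b_1(E_i)=\dim P(E_i)\leq1$. So $R_\pm(E_i)$ are annuli and $\bdry E_i$ is a torus. This torus may be pushed off $F$, so it is not parallel to $\bdry X$. Since $X$ is atoroidal and $E_i$ is $\pi_1$--injective in $X$, the piece $E_i$ is a solid torus. Its two sutures wind $n_i\geq2$ times.

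Surgery on the cores of these solid tori turns every piece into a product. Thus $E$ is obtained from $F\times I$ by surgeries on disjoint level curves, at distances $n_i$ from their surface framings. These curves form an unlink in $\widehat F\times I$, so $Y$ is a connected sum of lens spaces of orders $n_i$. Since $Y$ is a lens space, there is exactly one curve $\delta$, and its distance is $n$.

Strands on the same side of $\delta$ are homologous, so the two sides are the two classes. If one side held a single strand, then the $n$th power of the core of the solid torus would be freely homotopic to $\lambda^{\pm1}$. This is impossible in the hyperbolic manifold $X$.
\end{proof}

Let $J\subset X-F$ be the core of this solid torus and let $c\in T$ be its class. On $\bdry\nbhd(J)$, let $\beta$ be the meridian of $J$, let $\delta$ also denote the surface framing, and let $m$ be the slope that restores $F\times I$. Then
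\[\Delta(\beta,\delta)=n, \qquad \Delta(m,\delta)=1.\]
The exterior of $J$ in $Y$ is a solid torus. The class $c$ generates $T/C=H_1(Y)$, and $c^n=\kappa^{\pm v_1}$ generates $C$.

\subsection{The homology classes of $J$ and $K$}
Since $(1-z)/\bigl((1-x)(1-y)\bigr)=1/(1-x)-z/(1-y)$, fact (T1) gives the identity
\begin{equation}\label{eq:theta}
(1-h)(1-z)\tau(L)\doteq\sum_{d=0}^{v-1}x^d(1-z^{d+1})
\end{equation}
in $\Z[G]$. The terms on the right lie in distinct cosets of $T$, and each lies in a single coset of $C$.

\begin{lemma}\label{lem:classes}
We have $c=h^{\pm1}$ and $\kappa=z^{\pm1}$.
\end{lemma}

\begin{proof}
Grade $H_1(X)$ by intersection with $F$, so that $\mu$ has degree $v$. The support $\mathcal S$ of $\HFK(K)$ has one element over each element of $G$. By (S4) we may translate it to lie in degrees $0,\dots,2v-2$. Choosing the sign of the grading suitably, its part in degree $0$ is the support of $SFH(E)$.

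Expand
\[\tau(X)\doteq\sum_{a\in\mathcal S}\sum_{j\geq0}a\mu^j=\tau_0+\tau_1+\cdots\]
by degree. Lemma~\ref{lem:guts} gives $\tau_0\doteq1+c+\dots+c^{n-1}$. For $d\geq v-1$ the term $\tau_d$ is the sum of all elements of degree $d$, so $(1-z)\tau_d=0$. The remaining terms map to distinct cosets of $T$ in $G$. Comparing with \eqref{eq:theta} by (T2), we find that
\[(1-h)(1-z)\tau_0\doteq(1-\kappa)(1-z^a)\]
for some integer $a$. Multiplying by $1-c$ yields
\[ (1-h)\Phi\doteq(1-c)\Psi, \quad\text{where}\quad \Phi=(1-z)(1-\kappa^{v_1}),\quad \Psi=(1-\kappa)(1-z^a). \]

Both $\Phi$ and $\Psi$ lie in $\Z[C]$, and $\Phi$ is non-zero at every non-trivial character of $C$. Neither $h$ nor $c$ lies in $C$, so each side is supported on two cosets of $C$. Match the cosets, reversing $J$ if necessary. This gives $\Phi\doteq\Psi$, $h/c\in C$, and $h\Phi=c\Phi$. Evaluating at a faithful character of $C$ shows that $h=c$.

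Since $\Psi\doteq\Phi$ is also non-zero at every non-trivial character, $z^a$ generates $C$. Franz's Independence Lemma (see \cite{turaev1}) now shows that the pairs $\{z,\kappa^{v_1}\}$ and $\{\kappa,z^a\}$ agree up to inverting their members. As $2\leq v_1\leq v-2$, we conclude that $\kappa=z^{\pm1}$.
\end{proof}

\subsection{The core $J$ is a torus knot}
Let $N$ be the exterior of $J$ in $L$ and let $Z=N(\delta)$. Let $X'$ be the exterior of $K$ in $Z$. We will compute $\HF(Z)$ twice, once from $X'$ and once from $N$.

By Lemma~\ref{lem:guts},
\[ X'(\lambda)=\SxS\,\#\,\SxS. \]
In $X'$ the surface $F$ compresses along $\delta$ to planar surfaces $D_1$ and $D_2$, with $v_1$ and $v_2$ boundary components. They cap off to spheres that form a basis of $H_2(X'(\lambda))$. Since $v_1$ and $v_2$ are coprime, $\lambda$ is null-homologous in $X'$, and intersection with $D_1$ and $D_2$ identifies $H_1(X')$ with $\Z^2$. In these coordinates $\mu=(v_1,v_2)$ and $m=(1,-1)$. Define
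\[ \varphi(a,b)=a+b, \qquad \psi(a,b)=v_2a-v_1b. \]
Then $\varphi$ is dual to $F$, and $\psi$ identifies $H_1(Z)$ with $\Z$. Note that
\[\varphi(\mu)=\psi(m)=v, \qquad \varphi(m)=\psi(\mu)=0.\]
Use $\psi$ to label $\spinc(Z)$ by integers, with $0$ the self-conjugate structure.

\begin{lemma}\label{lem:isolated}
If $X'$ is irreducible, then there is an integer $\ell$, not divisible by $v$, such that $\HF(Z,\ell)\neq0$ and $\HF(Z,\ell+jv)=0$ for all $j\neq0$.
\end{lemma}

\begin{proof}
The boundary of $X'$ is incompressible because $b_1(X')=2$. Let
\[\Pi=\{Q\in H_1(X';\R) : 2|\alpha(Q)|\leq\|\alpha\| \text{ for all } \alpha\in H^1(X')\}.\]
The surface $D_1\cup D_2$ shows that $\|\varphi\|\leq v-4$. In particular $|\varphi|<v/2$ on $\Pi$.

We claim that $\varphi$ attains its maximum on $\Pi$ at a single point $Q_0$. Take a norm-minimizing surface $S$ dual to $\varphi$, with no disk or sphere components and with $v$ coherent boundary curves. As $-\chi(S)\leq v-4$, these curves do not all lie on one component. So some component is dual to a class $\alpha$ with $0<\alpha(\mu)<v$. Since $\varphi$ is primitive, $\alpha$ is independent of $\varphi$. Moreover $\|\varphi\|=\|\alpha\|+\|\varphi-\alpha\|$, so a point of $\Pi$ that maximizes $\varphi$ also maximizes $\alpha$. This proves the claim.

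Now consider $\gamma(X')$. Each row has one peg. The levels correspond to $\spinc$ structures on $X'(\lambda)$, and we label them by $\Z^2$ with the self-conjugate one at the origin. The pegs are then the points of $\Z^2+\mu/2$. The peg $Q$ lies in the cylinder whose unique $\mu$--line computes $\HF(Z,\psi(Q))$. Label each arc of slope $\mu$ between consecutive pegs by its midpoint. By (S4) and (C3), the support of $\HFK(Z,K)$ has convex hull
\[\Pi+[-\mu/2,\mu/2].\]

Consider a cylinder with $\psi\neq0$. Its levels are non-torsion $\spinc$ structures on $\SxS\,\#\,\SxS$, in which $\HF$ vanishes for every system of coefficients. So no segment crosses a level. There is also no loose component, since one would pair non-trivially with its level for a suitable local system. (A related use of non-separating spheres appears in \cite{all}.)

Thus each component in this cylinder runs along a single row. Call the peg $Q$ of such a row \emph{occupied}. The component is a non-peripheral curve in the pair of pants bounded by $Q$ and the two neighboring levels. It therefore meets the $\mu$--line essentially, as well as both arcs incident to $Q$. So both $Q+\mu/2$ and $Q-\mu/2$ lie in $\Pi+[-\mu/2,\mu/2]$, which forces $Q\in\Pi$. In summary, for $\ell\neq0$ we have $\HF(Z,\ell)\neq0$ exactly when cylinder $\ell$ has an occupied peg, and all such pegs lie in $\Pi$.

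The point $Q_0+\mu/2$ is a vertex of the convex hull, so it lies in the support of $\HFK(Z,K)$. Hence $Q_0=(a,b)+\mu/2$ for some integers $a,b$. Put $\ell=\psi(Q_0)$. Then $\ell\equiv-v_1(a+b)\pmod v$, while $|a+b+v/2|<v/2$. So $v$ does not divide $\ell$. The arc from $Q_0$ to $Q_0+\mu$ meets $\gamma(X')$ essentially, so one of its ends is occupied and $\HF(Z,\ell)\neq0$.

Finally let $j\neq0$. The pegs of cylinder $\ell+jv$ are the points $Q_0+jm+i\mu$. For $i=0$ such a point is outside $\Pi$ by the uniqueness of $Q_0$. For $i\neq0$ it is outside $\Pi$ because $|\varphi|>v/2$ there. Hence $\HF(Z,\ell+jv)=0$.
\end{proof}

\begin{lemma}\label{lem:notisolated}
No integer $\ell$ has the properties stated in Lemma~\ref{lem:isolated}.
\end{lemma}

\begin{proof}
In $H_1(N)$ the class of $\delta$ is a multiple of that of $\lambda$, and its order is $v$. The quotient by it is $H_1(Z)=\Z$. So $\delta$ is the rational longitude of $N$ and generates the torsion subgroup of $H_1(N)$, which we identify with $C$. Thus $\gamma(N)$ lies in $v$ cylinders, indexed by $G/T$, with $v$ pegs in each row. The levels of any one cylinder form a residue class modulo $v$ in $\spinc(Z)=\Z$.

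We first find the sum of the coefficients of $\tau(N)$ along each row. Removing $\nbhd(J)\times I$ from $W$ gives a cobordism from a solid torus to $N$. Its first homology is generated by the two letters $t_1,t_2$ corresponding to the two classes of strands, subject to $t_1^{v_1}t_2^{v_2}=1$. So this group is infinite cyclic, generated by an element $\xi$ with $t_1=\xi^{-v_2}$ and $t_2=\xi^{v_1}$. The core of the solid torus is $t_2/t_1=\xi^v$. By Lemma~\ref{lem:strands} the Fox derivative is $\doteq1+\xi+\dots+\xi^{v-1}$. By (T3), the image of $\tau(N)$ modulo $C$ is therefore
\[ \frac{1-\xi^v}{(1-\xi)^2}=1+2\xi+\dots+(v-1)\xi^{v-2}+v\xi^{v-1}+v\xi^{v}+\cdots \]
up to a unit. Its coefficients are the row sums.

Consequently, each of $v-1$ cylinders has exactly one row whose sum is strictly between $0$ and $v$. Call it the \emph{mixed} row. The rows below it have sum $0$ and those above it have sum $v$. In the remaining cylinder the sum jumps from $0$ to $v$ across a single level. Conjugation takes a row with sum $\sigma$ to one with sum $v-\sigma$, so it fixes this level, which must therefore be level $0$.

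Suppose $\ell$ exists, and work in the cylinder containing level $\ell$. It has a mixed row because $v$ does not divide $\ell$. By (C1), no segment crosses any level other than $\ell$. A segment of slope $\beta$ crosses at least $n\geq2$ levels, so there are no such segments. Hence every component meets the $\beta$--lines.

Since $N(\beta)=L$ is a lens space, each $\beta$--line meets $\gamma(N)$ exactly once. It follows that this cylinder contains a single curve $\gamma_0$, with a rank one local system, and that $\gamma_0$ crosses each $\beta$--line once. As $\HF(Z,\ell)\neq0$, the curve $\gamma_0$ lies in the annulus between the levels $\ell-v$ and $\ell+v$. This annulus contains two rows. By (C4), all coefficients of $\tau(N)$ below it are $0$ and all those above it are $1$. So one of the two rows is the mixed row.

Multiplication by $z$ permutes each row cyclically. In our cylinder, $(1-z)\tau(N)$ is thus supported on the two rows, and it vanishes on a row exactly when the coefficients there are constant. Because $n\geq2$, the two rows map bijectively onto distinct cosets of $C$ inside one coset of $T$. On the other hand, by (T2) and Lemma~\ref{lem:classes}, the image of $(1-z)\tau(N)$ in $\Z[G]$ is given by \eqref{eq:theta}. This meets each coset of $T$ in at most one coset of $C$. The mixed row is not constant, so the other row is. Its coefficients are all $1$ if it is the upper row, and all $0$ if it is the lower.

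The $\beta$--lines cut the annulus into parallelograms. Each contains at most one peg, again because $n\geq2$, and $\gamma_0$ crosses each in one arc. So the coefficients at the pegs determine the homotopy class of $\gamma_0$. The coefficients just found are realized by a curve that crosses each $\beta$--line once and stays in a thin neighborhood of the mixed row. Hence $\gamma_0$ may be homotoped off level $\ell$. It is not loose, since the mixed row is not constant. Therefore $\HF(Z,\ell)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:torusknot}
The knot $J$ lies on a Heegaard torus of $L$ and winds $v$ times on each side.
\end{lemma}

\begin{proof}
By the last two lemmas, $X'$ is reducible. As $X'$ is a knot exterior in $\SxS\,\#\,\SxS$, it contains a non-separating sphere. Hence so does $Z=N(\delta)$. The manifold $N$ is irreducible because $c\neq1$. Since $\delta$ has order $v$ and $\Delta(\beta,\delta)=n\geq2$, Theorem~\ref{thm:gll}(2) applies to $J$.
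\end{proof}

\subsection{The annulus and the open book}
Let $V_1$ and $V_2$ be the Heegaard solid tori given by Lemma~\ref{lem:torusknot}. By the uniqueness of the genus one splitting, we may take their cores to have classes $x$ and $y$. Let $A=\bdry V_1\cap N$. Since $v\geq3$, this is the only essential annulus in $N$ up to isotopy. Its core has class $h$. Note that $F\subset N$ is disjoint from $\bdry N$.

We use intersection graphs and Scharlemann cycles as in \cite{cgls}. The use of parallel edges to simplify a surface goes back to arguments with extended Scharlemann cycles, such as those of \cite{wu}.

\begin{lemma}\label{lem:annulus}
After an isotopy in $N$, the knot $K$ meets $A$ twice, and $F\cap A$ consists of $v$ arcs that cut $F$ into two disks $\sigma_1\subset V_1$ and $\sigma_2\subset V_2$. Let $k_i=K\cap V_i$. Then the frontier of a neighborhood of $A\cup k_i\cup\sigma_i$ in $V_i$ is an annulus parallel to $\bdry V_i-A$.
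\end{lemma}

\begin{proof}
Minimize $|K\cap A|=2b$, and then minimize $|F\cap A|$. Both $F$ and $A\cap X$ are incompressible in the exterior of $K\cup J$, so no circle of $F\cap A$ is trivial in either surface. No arc is $\bdry$--parallel in $F$, since an outermost one would allow us to reduce $b$.

Suppose $b=0$. Every curve on $F$ has its class in $C$, while $h\notin C$. So $F$ misses $A$. Then $F$ misses the core of $V_1$ or of $V_2$, whose class consequently lies in $T$. This is absurd, as that class generates $G$. So $b\geq1$.

The arcs of $F\cap A$ are the edges of a graph on $\widehat F$ with $v$ vertices. Around each vertex the labels $1,\dots,2b$ of the points of $K\cap A$ appear once, and in the same direction at every vertex. By the parity rule each edge joins labels of opposite parity. Always leaving a vertex at label $1$, we eventually trace out a cycle. By \cite[Lemma 2.6.2]{cgls}, each disk bounded by such a cycle contains a Scharlemann cycle. This is a disk face $\sigma$ whose $l\geq2$ corners all run along one arc $k$ of $K-A$, in the same direction.

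We claim that $l=v$. Say $\sigma\subset V_1$, and let $U$ be a neighborhood of $A\cup k\cup\sigma$ in $V_1$. Its frontier is obtained from $A$ by tubing along $k$ and compressing along $\sigma$, so it is an annulus with the same boundary slope as $A$. Such an annulus cuts $V_1$ into two solid tori, in which it winds $1$ and $v$ times. Since $H_1(U,A)=\Z/l$, the annulus $A$ winds $l$ times in $U$. Hence $l=v$, and the frontier of $U$ is parallel to $\bdry V_1-A$. Also, the edges of $\sigma$ do not lie in a disk in $A$, for otherwise $H_1(U)$ would have torsion.

Thus $\sigma$ visits every vertex exactly once. The complementary disk in $\widehat F$ contains a second Scharlemann cycle $\sigma'$, on an arc $k'$, which also visits every vertex. The graph therefore consists of $v$ families of parallel edges arranged in a circle. All corners of $\sigma$ have the same labels, as do all corners of $\sigma'$, so each family has $b$ edges. It remains to show that $b=1$.

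Suppose $b\geq2$. For each $j$, the $j$th edges of the families all join the same two points of $K\cap A$. They form a graph $\Gamma_j\subset A$, and $\Gamma_1,\dots,\Gamma_b$ are disjoint. Choose two edges of $\sigma$ that form an essential circle $\alpha_1$ in $A$. Extend the bigons of the two corresponding families radially to $K$. Their union is an embedded annulus $R$ that contains $K-(k\cup k')$. It meets $A$ in circles $\alpha_j\subset\Gamma_j$ and has boundary $\alpha_1\cup\alpha_b$. Each $\alpha_j$ is homotopic in $N$ to $\alpha_1$, and so is essential in $A$. Hence the graphs $\Gamma_j$ lie in disjoint essential subannuli $A_j\subset A$.

Thicken $A_1\cup k\cup\sigma$ and $A_b\cup k'\cup\sigma'$ on the sides of $\sigma$ and $\sigma'$. As above, this gives disjoint solid tori in which $\alpha_1$ and $\alpha_b$ wind $v$ times. Their union $N'$ with a neighborhood of $R$ contains $K$, and it is a Seifert space over the disk with two exceptional fibers. It does not lie in a ball, so $\bdry N'$ is incompressible in $N$ and hence parallel to $\bdry N$. A neighborhood of $\alpha_1$ in $A$ is an essential annulus in $N'$ meeting $K$ twice. It extends to an essential annulus in $N$ meeting $K$ twice, contrary to the minimality of $b$.
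\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Arrange $K$ and $F$ as in Lemma~\ref{lem:annulus}. The $v$ edges join the two points of $K\cap A$ and do not lie in a disk in $A$. So they form two parallel families, of sizes $v-j$ and $j$ with $0<j<v$. Let $e$ be an edge of the first family.

An edge of the second family differs from $e$ by the core of $A$, which is $v$ times a generator of $H_1(V_i)$. Since $\bdry\sigma_i$ is null-homologous in $V_i$, the loops $k_1\cup e$ and $k_2\cup e$, oriented along $K$, have classes $x^{\mp j}$ and $y^{\pm j}$. Therefore $\kappa=z^{\pm j}$. By Lemma~\ref{lem:classes}, $j$ is $1$ or $v-1$. So one family consists of a single edge $e_0$.

Let $D\subset A$ be a disk neighborhood of the other family and the two points of $K\cap A$. Let $\Sigma_i$ be the once-punctured torus obtained by tubing $D\cap X$ along $k_i$. Let $\Sigma_0$ be the once-punctured torus $\bdry V_1-\operatorname{int}D$.

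Regard $V_i\cap X$ as a sutured manifold between $\Sigma_i$ and $\Sigma_0$, with suture $\bdry D$. The boundary of $\sigma_i$ crosses the suture only twice, on $e_0$, so $\sigma_i$ is a product disk. Cutting along it leaves the region of parallelism from Lemma~\ref{lem:annulus}. Hence $V_i\cap X$ is a product between $\Sigma_i$ and $\Sigma_0$.

Since $\Delta(\lambda,\mu)=1$, the surgery solid torus in $M$ is a product between the two tubes. These three products show that $\bdry D$ is a fibered knot in $M$ with fiber $\Sigma_1$. The knot $K^*$ is isotopic to the core of the tube, a non-separating curve on $\Sigma_1$, and its page framing is $\mu$.

By \cite[Lemma 14]{baker}, every genus one fibered knot in a non-prime manifold is the binding of the plumbed open book on some $L(r,1)\#L(s,1)$. Since $b_1(M)=1$, we may take $r=0$, and then $|s|=n$. Thus $K^*=K_{0,s}^{p,q}$ for some slope $(p,q)$.
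\end{proof}

\section{Non-hyperbolic knots and simple knots}

A \emph{$(1,1)$--knot} is a knot that meets each Heegaard solid torus in one $\bdry$--parallel arc. Under integral surgery these knots are dual to the doubly primitive ones. A $(1,1)$--knot with an integral surgery to $\SxS\,\#\,L(p,q)$ is simple \cite[Lemma 17]{baker}.

\begin{proof}[Proof of Theorem~\ref{thm:berge}]
Let $K$ be the dual knot in the lens space. It suffices to show that $K$ is a $(1,1)$--knot and that the surgery is integral. For then $\SxS\,\#\,Y$ has Heegaard genus two, so $Y$ is a lens space and the facts above apply.

If $K$ is hyperbolic, this follows from Theorem~\ref{thm:main}, since the knots $K_{0,s}^{p,q}$ are doubly primitive with respect to their page framings. Otherwise, by \cite[Theorem 13]{baker}, $K$ is a torus knot, a Klein bottle knot, or a cabled knot, and the surgery is along the integral boundary slope of an essential annulus. Knots of the first two kinds are $(1,1)$--knots; see \cite[Section 4]{baker}.

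So suppose $K$ is a curve of slope $\delta_0$ on the boundary of a neighborhood of a knot $J_0$, winding at least twice. The exterior of $J_0$ is irreducible because that of $K$ is. The cabling surgery is the connected sum of a lens space and $\delta_0$--surgery on $J_0$, so the latter contains a non-separating sphere. Apply Theorem~\ref{thm:gll} to $J_0$.

If its planar surface is a disk, then $J_0$ is a Heegaard core and $K$ is a torus knot. Otherwise $J_0$ is a torus knot whose exterior has two exceptional fibers, and its $\delta_0$--surgery is $\SxS$. Hence $\delta_0$ has distance one from the slope of the Heegaard torus. Then $K\subset\bdry\nbhd(J_0)$ meets that torus twice, and its two arcs are $\bdry$--parallel.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:genuszero}]
Surgery along the slope of the planar surface gives $\SxS\,\#\,Y$ for some $Y$. A knot in $\SxS$ with an L-space surgery has fibered exterior \cite[Theorem 1.1]{nv}. So $Y\neq S^3$, and Theorem~\ref{thm:berge} applies.
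\end{proof}

\begin{thebibliography}{99}

\bibitem{all} A.~Alishahi, T.~Lidman, and R.~Lipshitz, \emph{Detecting Heegaard Floer homology solid tori}, arXiv:2505.01217.

\bibitem{baker} K.~L. Baker, \emph{A cabling conjecture for knots in lens spaces}, arXiv:1306.0596.

\bibitem{bbl} K.~L. Baker, D.~Buck, and A.~G. Lecuona, \emph{Some knots in $S^1\times S^2$ with lens space surgeries}, Comm. Anal. Geom. \textbf{24} (2016).

\bibitem{bgh} K.~L. Baker, J.~E. Grigsby, and M.~Hedden, \emph{Grid diagrams for lens spaces and combinatorial knot Floer homology}, Int. Math. Res. Not. (2008).

\bibitem{berge} J.~Berge, \emph{Some knots with surgeries yielding lens spaces}, manuscript, c.~1990.

\bibitem{bz} S.~Boyer and X.~Zhang, \emph{On Culler--Shalen seminorms and Dehn filling}, Ann. of Math. \textbf{148} (1998).

\bibitem{cgls} M.~Culler, C.~McA. Gordon, J.~Luecke, and P.~B. Shalen, \emph{Dehn surgery on knots}, Ann. of Math. \textbf{125} (1987).

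\bibitem{dlvw} A.~Daemi, T.~Lidman, D.~S. Vela-Vick, and C.-M.~M. Wong, \emph{Ribbon homology cobordisms}, arXiv:1904.09721.

\bibitem{fjr} S.~Friedl, A.~Juh\'asz, and J.~Rasmussen, \emph{The decategorification of sutured Floer homology}, J. Topol. \textbf{4} (2011).

\bibitem{gabai} D.~Gabai, \emph{Foliations and the topology of $3$--manifolds.~III}, J. Differential Geom. \textbf{26} (1987).

\bibitem{gainullin} F.~Gainullin, \emph{Reducible surgery in lens spaces and seiferters}, arXiv:1505.04428.

\bibitem{gr} M.~Gerstenhaber and O.~S. Rothaus, \emph{The solution of sets of equations in groups}, Proc. Nat. Acad. Sci. U.S.A. \textbf{48} (1962).

\bibitem{gll} J.~E. Greene, S.~Liang, and J.~Luecke, \emph{Genus zero simple knots}, arXiv:2611.13440.

\bibitem{hrw1} J.~Hanselman, J.~Rasmussen, and L.~Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. \textbf{37} (2024).

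\bibitem{hrw2} J.~Hanselman, J.~Rasmussen, and L.~Watson, \emph{Heegaard Floer homology for manifolds with torus boundary: properties and examples}, Proc. Lond. Math. Soc. \textbf{125} (2022).

\bibitem{huber} M.~Huber, \emph{Ribbon cobordisms between lens spaces}, Pacific J. Math. \textbf{315} (2021).

\bibitem{juhasz1} A.~Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. \textbf{12} (2008).

\bibitem{juhasz2} A.~Juh\'asz, \emph{The sutured Floer homology polytope}, Geom. Topol. \textbf{14} (2010).

\bibitem{lmp} T.~Li, Y.~Moriah, and T.~Pinsky, \emph{Tunnel number one knots satisfy the Berge conjecture}, Geom. Topol. \textbf{29} (2025).

\bibitem{lot} R.~Lipshitz, P.~S. Ozsv\'ath, and D.~P. Thurston, \emph{Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{254} (2018).

\bibitem{nv} Y.~Ni and F.~Vafaee, \emph{Null surgery on knots in L-spaces}, Trans. Amer. Math. Soc. \textbf{372} (2019).

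\bibitem{rr} J.~Rasmussen and S.~D. Rasmussen, \emph{Floer simple manifolds and L-space intervals}, Adv. Math. \textbf{322} (2017).

\bibitem{turaev1} V.~Turaev, \emph{Introduction to combinatorial torsions}, Birkh\"auser, 2001.

\bibitem{turaev2} V.~Turaev, \emph{Torsions of $3$--dimensional manifolds}, Birkh\"auser, 2002.

\bibitem{wu} Y.-Q. Wu, \emph{The reducibility of surgered $3$--manifolds}, Topology Appl. \textbf{43} (1992).

\end{thebibliography}

\end{document}
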